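\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\CKE}{\mathsf{CKE}}
\newcommand{\mo}[1]{\langle #1\rangle}
\newcommand{\vin}{\mathit{in}}
\newcommand{\vout}{\mathit{out}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\PSPACE}{\textsc{PSpace}}

\begin{document}

\begin{frontmatter}

\title{Infinite games with one dominant doubt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwanger and Mathew proved that distributed synthesis is decidable, and
\NEXP-complete, for games in which the state becomes common knowledge
infinitely often along every play. We determine how far this hypothesis
can be relaxed.

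The same complexity bound holds if the players only attain common
knowledge of the set of states that is consistent with their pooled
observations, provided this set has bounded size. Without a size bound,
the problem is $2$-\NEXP-complete. Decidability holds under a still
weaker hypothesis, which we call tameness.

Among commonly known conditions on the players' knowledge of the current
state, tameness is the weakest possible: admitting a single further
situation makes synthesis undecidable.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A distributed controller must work correctly although none of its
components sees the whole system. Constructing one automatically amounts
to solving an infinite game in which a team of players with private
observations coordinates against Nature. This is undecidable already for
two players~\cite{PR79,PR90}. The classical remedy is to order the
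players by their information. For fixed communication architectures,
such an order characterises the decidable cases~\cite{FS05}. On game
graphs, it suffices that an order reappears infinitely often along every
play~\cite{BMB18}.

Berwanger and Mathew~\cite{BM} found a remedy of a different kind. They
let information flow in any direction, but ask that the current state be
common knowledge at infinitely many rounds of every play. Under this
hypothesis, the existence of a joint winning strategy is \NEXP-complete,
and strategies of exponential size suffice.

The hypothesis demands more than seems necessary. It fails for a single
player who never learns some bit of the state, although one-player games
are solved by the powerset construction~\cite{Reif84}. It can fail in the
same way for teams whose actions and observations are all public, another
well-behaved case~\cite{BLMR17}. There are many candidates for a weaker
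hypothesis. We might ask for common knowledge that the state is one of
two, or that all players but one know the state, or that all players
consider the same states possible. Which of these suffice, and is there
a weakest one?

In this article we answer the question for all \emph{epistemic
conditions}. These are the commonly known properties of what the players
know about the current state, individually or in coalitions, and at any
depth of nesting. As in~\cite{BM}, winning conditions are
$\omega$-regular and observable.

Two notions are central. The \emph{estimate} at a history is the set of
states that the players would consider possible if they pooled their
information. A \emph{doubt} is a pair of estimates that one player cannot
tell apart. Doubts are ordered in a natural way, and we call a situation
\emph{tame} if, along every chain of indistinguishable histories, one
doubt dominates all the others. We prove the following.

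\begin{enumerate}[(1)]
\item Suppose that, infinitely often along every play, the estimate is
  common knowledge and has at most $k$ elements. For every fixed~$k$,
  synthesis is \NEXP-complete and strategies of exponential size suffice.
  The case $k=1$ is the theorem of~\cite{BM}. Without a bound on the
  size, synthesis is $2$-\NEXP-complete. These hypotheses can be checked
  in \PSPACE{} (Theorems~\ref{thm:gap} and~\ref{thm:complexity}).
\item If tame situations recur along every play, then synthesis is
  decidable and finite-state strategies suffice
  (Theorem~\ref{thm:decidable}).
\item The hypothesis in (2) is optimal. Synthesis is undecidable for
  every epistemic condition that admits a situation which is not tame
  (Theorem~\ref{thm:undecidable}). In particular, all three candidates
  above fail.
\item Common knowledge of the estimate is optimal for complexity bounds.
  If an epistemic condition is preserved by public announcements and does
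  not imply common knowledge of the estimate, then synthesis cannot be
  solved within any computable time bound (Theorems~\ref{thm:undecidable}
  and~\ref{thm:nobound}).
\end{enumerate}

The positive results rest on a retraction lemma: a tame situation is
equivalent to one with at most two profiles of views. We combine this with
the homomorphism method of Berwanger, Kaiser, and Puchala~\cite{BKP11} and
with an extension of the splicing argument of~\cite{BM}. The main
difficulty lies in~(3). A situation that barely fails to be tame may carry
just one piece of information, the length of a chain between two
incomparable doubts, and a longer chain is always better for the players.
We show that this single quantity is enough to verify an arbitrary
computation. For~(4), we simulate a Turing machine in the connectivity of
histories, in such a way that every wrong guess of Nature is left in a
harmless component.

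\section{Basic notions}

\subsection{Coordination games}

We use the game model of~\cite{BM}. Each player $i\in\{1,\dots,n\}$ has
finite sets $A^i$ of actions and $B^i$ of observations, and $A$ is the set
of action profiles. A \emph{game graph} has a finite set $V$ of $m\ge2$
states with an initial state~$v_0$, a move relation
$E\subseteq V\times A\times V$ offering a move for every state and every
profile, and observation functions $\beta^i:V\to B^i$. In each round, the
players choose actions simultaneously and Nature picks a matching move.
This produces \emph{histories} $v_0a_1v_1\dots a_tv_t$ and, in the limit,
\emph{plays}. The \emph{view} of Player~$i$ at such a history is
$\beta^i(v_0)\,a_1^i\,\beta^i(v_1)\dots a_t^i\,\beta^i(v_t)$, and a
\emph{strategy} maps views to actions. For a set $X\subseteq V$, an action
profile~$a$, and an observation profile~$b$, let
\[
 \post(X,a,b):=\{v' \mid (v,a,v')\in E\text{ for some }v\in X,
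 \text{ and }\beta^i(v')=b^i\text{ for all }i\}.
\]

States carry colours, which are \emph{observable}: two states with the
same observation for some player have the same colour. The winning
condition is a set of colour sequences given by a deterministic parity
automaton. A strategy profile is \emph{winning} if all plays that follow
it are winning. The \emph{synthesis problem} for a class of games asks
whether a game, promised to be in the class, has a winning profile. In our
constructions, $\oplus$ and $\ominus$ are a winning and a losing sink,
which every player recognises by dedicated observations.

\subsection{Models and estimates}

We represent knowledge by profiles of views, as is customary in
distributed computing~\cite{HKR}. A \emph{model} is a finite set of
$n$-tuples $x=(x^1,\dots,x^n)$, called \emph{worlds}, each with a
\emph{label} $\lambda(x)$ that is a nonempty finite set of states. We call
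$x^i$ the view of Player~$i$, and regard views of different players as
distinct. We write $x\sim^i y$ if $x^i=y^i$, and $x\sim^I y$ if this holds
for all $i$ in a nonempty coalition~$I$. Connectedness refers to the union
of the relations~$\sim^i$. A \emph{submodel} is a subset of the worlds,
with the same labels. A \emph{homomorphism} $h:M\to M'$ is a map on worlds
that preserves every~$\sim^i$ and satisfies
$\lambda(x)\subseteq\lambda(h(x))$. Thus it also acts on views. It is
\emph{exact} if it preserves labels.

A game yields a model $H_t$ for each round~$t$. Its worlds are the view
profiles of histories of length~$t$. The label of a world, which we call
its \emph{estimate}, consists of the last states of the histories with
this profile. Hence the worlds of $H_{t+1}$ are the extensions $xab$ of
worlds $x\in H_t$ for which $\post(\lambda(x),a,b)$ is nonempty, and this
set is their label. For a history~$\pi$, let $M(\pi)$ be the connected
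component of its world. The state is common knowledge at~$\pi$ precisely
if all worlds of $M(\pi)$ have the same singleton label.

Whether a history follows a given strategy profile depends only on its
world. We shall also use the following instance of K\"onig's lemma.

\begin{lemma}\label{lem:koenig}
Let $t_1<t_2<\dots$, and let $M_j\subseteq H_{t_j}$ be nonempty submodels
such that every world of $M_{j+1}$ extends a world of~$M_j$. Then there is
a play whose world in round $t_j$ lies in~$M_j$, for all~$j$.
\end{lemma}

\subsection{Epistemic conditions}

A \emph{bisimulation} between two models is a relation that covers both,
relates only worlds with equal labels, and has the usual back-and-forth
property for every~$\sim^I$. Bisimilar models satisfy the same formulae
about the current state in the logic of individual, distributed, and
common knowledge~\cite{FHMV}.

An \emph{epistemic condition} for $n$ players is a class $\Phi$ of
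connected models that is closed under bisimilarity and under injective
renaming of states. Since we look for relaxations of the hypothesis
of~\cite{BM}, we also require that $\Phi$ contain the connected models in
which all worlds have the same singleton label. The condition is
\emph{hereditary} if it is closed under taking connected submodels, that
is, if it survives public announcements about the players' views.

A game \emph{allows for recurring}~$\Phi$ if every play has infinitely
many histories $\pi$ with $M(\pi)\in\Phi$. Its \emph{gap size} for $\Phi$
is the supremum of the numbers of consecutive rounds in a play with
$M(\pi)\notin\Phi$.

\begin{lemma}\label{lem:saturation}
Let $n\ge2$, let $Q$ be a connected model, and let $\kappa:M\to Q$ be an
exact homomorphism. Then $M$ is a submodel of a connected model $M^*$ on
which $\kappa$ extends to a map whose graph is a bisimulation with~$Q$.
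\end{lemma}

\begin{proof}
Take the views of $M$ and $Q$ to be disjoint, and let $\kappa$ fix those
of~$Q$. Let $M^*$ consist of all tuples $y$ of views from $M$ or $Q$ such
that $\kappa(y)$ is a world of~$Q$, with the label of that world. If
$q\sim^I\kappa(y)$, then the tuple that agrees with $y$ on~$I$ and with
$q$ elsewhere is a world mapped to~$q$. This gives the bisimulation.
Moreover, for $q=\kappa(y)$ we have
$y\sim^1(y^1,q^2,\dots,q^n)\sim^2q$, so $M^*$ is connected.
\end{proof}

\section{Doubts and tame models}

A \emph{doubt} is a triple $(X,i,Y)$ consisting of a player~$i$ and two
nonempty sets of states. It \emph{occurs} at a world~$x$ if $\lambda(x)=X$
and some $y\sim^ix$ has label~$Y$. It is \emph{trivial} if $X=Y$. We say
that $(X,i,Y)$ is \emph{dominated} by $(X',j,Y')$ if
\begin{enumerate}[(a)]
\item $X\cup Y$ is contained in $X'$ or in $Y'$, or
\item $i=j$, and each of $X$ and $Y$ is contained in $X'$ or in~$Y'$.
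\end{enumerate}
This is a preorder, in which $(X,i,Y)$ and $(Y,i,X)$ are equivalent.
Homomorphisms send every doubt to one that dominates it.

A \emph{chain} in a model is a sequence
$x_0\sim^{i_1}x_1\sim^{i_2}\dots\sim^{i_r}x_r$ with $r\ge1$, in which
worlds may repeat. Its doubts are the triples
$(\lambda(x_{j-1}),i_j,\lambda(x_j))$. A model is \emph{tame} if every
chain has a doubt that dominates all doubts of that chain. The connected
tame models form a hereditary epistemic condition.

For example, a model is tame if its labels are linearly ordered by
inclusion, and in particular if they are all equal. The latter holds in
every component of a one-player game, and of a game with public actions
and observations. A connected model with singleton labels is tame if, and
only if, at most one nontrivial doubt occurs in it, up to symmetry. In
that case, one player may be unsure between two states while all other
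players know the state.

Tame models can be arbitrarily large, and the information of the players
need not be ordered in any way. Nevertheless, very little of this
structure matters. Call a model \emph{small} if it has one world, or two
worlds that share exactly one view.

\begin{lemma}\label{lem:retract}
Every connected tame model has a homomorphism to one of its small
submodels.
\end{lemma}

\begin{proof}
Take a chain that uses every step $x\sim^jy$ of the model. Its dominant
doubt $(X,i,Y)$, arising at a step $x\sim^iy$, dominates all doubts of the
model. In particular, every label is contained in $X$ or in~$Y$. If $X$
and $Y$ are comparable, we map all worlds to the one of $x,y$ with the
larger label.

Otherwise $x\ne y$, so $n\ge2$. A doubt of a player $j\neq i$ can be
dominated by $(X,i,Y)$ only through clause~(a). Hence $x$ and $y$ share
only the view of Player~$i$. Call \emph{blocks} the classes of the
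equivalence generated by the relations $\sim^j$ with $j\ne i$. Each block
is traversed by a chain that uses only these relations. Let $(X',j,Y')$ be
its dominant doubt. All labels in the block lie within $X'\cup Y'$, which
is contained in $X$ or in $Y$, because $j\ne i$. Map the whole block to
$x$ or to $y$, accordingly. This map preserves $\sim^j$ for $j\ne i$, as
it is constant on blocks, and it preserves~$\sim^i$, as $x\sim^iy$.
\end{proof}

For an arbitrary model, such a homomorphism can be found in polynomial
time, if it exists. Indeed, a homomorphism to two worlds that share only
the view of Player~$i$ must be constant on blocks, so it suffices to try
all small submodels and to inspect each block separately.

\section{Strategy synthesis}

We associate to a game $\calG$ a \emph{reduced game} of perfect
information between Coordinator and Nature. It is a variant of the
epistemic unfolding of~\cite{BKP11}. We include the correctness proof
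because we need to count its positions.

Positions are connected models, starting with~$H_0$. At a position~$M$,
Coordinator chooses a \emph{decision}~$\alpha$, which assigns to each view
an action of its player. Let $M^\alpha$ consist of the worlds
$x\,\alpha(x)\,b$ with $x\in M$, labelled by
$\post(\lambda(x),\alpha(x),b)$ whenever this set is nonempty. Nature
chooses a component $K$ of~$M^\alpha$. If $K$ has a homomorphism to a
small submodel, we fix one, $h_K:K\to K^\circ$. Otherwise $K^\circ:=K$ and
$h_K$ is the identity. The next position is~$K^\circ$. Isomorphic small
positions are identified, so there are at most $2^m+n4^m$ of them. By
observability, all states in the labels of a position have the same
colour. Coordinator wins if the sequence of these colours is winning
in~$\calG$.

If $M\subseteq H_t$, then $M^\alpha\subseteq H_{t+1}$. We may therefore
view every play of the reduced game as a sequence of connected submodels
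$M_t\subseteq H_t$ to which Lemma~\ref{lem:koenig} applies.

\begin{prop}\label{prop:reduced}
The players have a winning profile in $\calG$ if, and only if, Coordinator
has a winning strategy in the reduced game.
\end{prop}

\begin{proof}
Given a winning profile~$s$, Coordinator uses $s$ as the decision at each
position $M_t\subseteq H_t$. Then all worlds of all $M_t$ follow~$s$. By
Lemma~\ref{lem:koenig}, some play of $\calG$ passes through these models.
It follows~$s$ and has the same colours, so Coordinator wins.

Conversely, the players can simulate a winning strategy of Coordinator.
They maintain the following invariant. All of them hold the same finite
play of the reduced game, ending at some position~$M$, and each Player~$i$
holds a view~$x^i$, such that $x$ is a world of $M$ whose label contains
the actual state. If Coordinator's decision is~$\alpha$, then Player~$i$
plays $\alpha(x^i)$ and observes some~$b^i$. The tuple $x\,\alpha(x)\,b$
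is a world of $M^\alpha$ whose label contains the new state. Its
component~$K$ is determined by any one of its views. Thus all players can
pass to $K^\circ$ and apply $h_K$ to their own views, which restores the
invariant. The actual play has the colours of the simulated one, so it is
winning.
\end{proof}

\begin{theorem}\label{thm:decidable}
For games that allow for recurring tameness, the synthesis problem is
decidable. If a winning profile exists, then a winning profile of
finite-state strategies can be constructed.

Moreover, if the gap size is at most~$g$, then the problem can be solved
in nondeterministic time $|\calG|^{O(1)}\,2^{O(m+g\log m)}$, and
strategies of this size suffice.
\end{theorem}

\begin{proof}
Consider a play $M_0,M_1,\dots$ of the reduced game and a play of $\calG$
that passes through it. Whenever the latter is at a history~$\pi$ of
length~$t$ with $M(\pi)$ tame, the submodel $M_t$ is tame as well. Then
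$M_t$ is small, by Lemma~\ref{lem:retract} and the definition of the
reduced game. So every play of the reduced game visits small positions
infinitely often, and has at most $g$ other positions in a row if the gap
size is at most~$g$.

The reduced game is finitely branching. By K\"onig's lemma, only finitely
many positions can be reached from a reachable small position before the
next small one. The reachable part of the game is therefore finite, and we
can construct it by exploration. Its product with the parity automaton is
a finite parity game, which is positionally determined~\cite{EJ91}. If
Coordinator's strategy is positional on this product, the simulation of
Proposition~\ref{prop:reduced} only needs to store a position, an
automaton state, and a view.

For the bound, fix such a strategy. Under one decision, a world has at
most $m$ extensions. Starting from a small position and an automaton
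state, the models generated up to the next small positions thus contain at
most $2(m+\dots+m^{g+1})$ worlds altogether. The part of the product that
is reachable under the strategy therefore has the stated size. We guess
this part and verify, in time polynomial in its size, that it is closed
under the moves of Nature and that all its cycles are winning.
\end{proof}

\section{Common knowledge of the estimate}

For $1\le k\le\infty$, let $\CKE_k$ be the class of connected models in
which all worlds have the same label, of size at most~$k$. These are
hereditary conditions that consist of tame models, and $\CKE_1$ is common
knowledge of the state.

\subsection{Bounding the gaps}

Fix a game and a value of~$k$. Call a doubt $(X,i,Y)$ \emph{open} if
$X\ne Y$ or $|X|>k$. Write $(X,i,Y)\to(X',j,Y')$ if
\[
 X'=\post(X,a,b)\quad\text{and}\quad Y'=\post(Z,a',b')
\]
for profiles with $a^j=a'^j$ and $b^j=b'^j$, where either $Z=X$, or $Z=Y$
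and $j=i$. The next lemma adapts to estimates the argument by which
\cite{BM} pass from common to mutual knowledge.

\begin{lemma}\label{lem:splice}\leavevmode
\begin{enumerate}[(i)]
\item If $d$ occurs at $x\in H_t$ and $d\to d'$, then $d'$ occurs at an
  extension of $x$ in~$H_{t+1}$.
\item If a play avoids $\CKE_k$ in $L$ consecutive rounds, then there is a
  path $d_1\to\dots\to d_L$ of open doubts, each of which occurs in
  some~$H_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $y\sim^ix$ witness~$d$. Then $d'$ occurs at $xab$, with
witness $xa'b'$ or $ya'b'$, depending on the choice of~$Z$.

For (ii), let $M_1,\dots,M_L$ be the components in these rounds. In each
of them, every label $X$ is the first entry of an open doubt that occurs
there. Indeed, if there is another label, follow a chain from a world
labelled~$X$ until the label first changes. If there is none, then
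$|X|>k$ and $(X,1,X)$ is open.

Choose any open doubt $d_L$ of $M_L$ and proceed backwards. Suppose that
$d_{t+1}$ arises from worlds $x'\sim^jy'$ of~$M_{t+1}$. They extend worlds
$x\sim^jy$ of~$M_t$. If $\lambda(x)\ne\lambda(y)$, put
$d_t:=(\lambda(x),j,\lambda(y))$. Otherwise, let $d_t$ be any open doubt
of $M_t$ with first entry~$\lambda(x)$. In both cases, $d_t\to d_{t+1}$.
\end{proof}

\begin{theorem}\label{thm:gap}
Whether a game allows for recurring $\CKE_k$ is decidable in \PSPACE. If
it does, then its gap size is at most $n4^m$. For finite~$k$, it is also
at most $n^2m^{O(k)}$.
\end{theorem}

\begin{proof}
The doubts that occur in the models $H_t$ are those reachable via $\to$
from some $(\{v_0\},i,\{v_0\})$. If a cycle of open doubts is reachable,
then Lemmas~\ref{lem:splice}(i) and~\ref{lem:koenig} yield a play that
eventually avoids $\CKE_k$ forever. If no such cycle is reachable, then
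the path in Lemma~\ref{lem:splice}(ii) has no repetitions, so
$L\le n4^m$. We can search for a reachable cycle in polynomial space.

Now let $k$ be finite, suppose that the game allows for recurring
$\CKE_k$, and consider a path as in Lemma~\ref{lem:splice}(ii). Call a
doubt \emph{large} if one of its two sets has more than $k$ elements. At
most $nm^{2k}$ doubts on the path are not large. It remains to bound the
length of a stretch of consecutive large doubts $d_t=(X_t,i_t,Y_t)$.

Going backwards along the stretch, we choose sets $X^-_t\subseteq X_t$ and
$Y^-_t\subseteq Y_t$ with
\[
 X^-_t\ne\emptyset,\qquad |X^-_t|+|Y^-_t|\le2k+1,\qquad
 \max(|X^-_t|,|Y^-_t|)>k .
\]
The last pair is arbitrary. Given the pair for $t+1$, select for each of
its states a predecessor under the profiles that witness $d_t\to d_{t+1}$.
The predecessors for $X^-_{t+1}$ go into~$X^-_t$. Those for $Y^-_{t+1}$ go
into $X^-_t$ or $Y^-_t$, depending on the choice of~$Z$. The total size
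does not increase. If now both sets have at most $k$ elements, we enlarge
one of them to size $k+1$, which is possible because $d_t$ is large.

Say that the triple $(X^-_t,i_t,Y^-_t)$ \emph{holds} at a world~$x$ if
$X^-_t\subseteq\lambda(x)$ and $Y^-_t\subseteq\lambda(y)$ for some
$y\sim^{i_t}x$. Each triple holds at some world. Whenever one holds
at~$x$, the next holds at an extension of~$x$, as in
Lemma~\ref{lem:splice}(i). A repeated triple would thus yield a play whose
components eventually always contain a label of size greater than~$k$.
Hence the stretch has length at most $n(2m+1)^{2k+1}$, and the gap size is
less than $(nm^{2k}+1)\,(n(2m+1)^{2k+1}+1)$.
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{thm:complexity}\leavevmode
\begin{enumerate}[(i)]
\item For every finite~$k$, synthesis for games that allow for recurring
  $\CKE_k$ is \NEXP-complete. If a winning profile exists, then one of
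  exponential size can be constructed in doubly exponential time.
\item Synthesis for games that allow for recurring $\CKE_\infty$ is
  $2$-\NEXP-complete, and strategies of doubly exponential size suffice.
\end{enumerate}
The upper bounds hold when the number of players is part of the input. The
lower bounds hold for two players and safety conditions.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorems~\ref{thm:decidable}
and~\ref{thm:gap}; strategies are constructed by trying all guesses. The
lower bound in~(i) holds already for $k=1$ \cite[Section~8]{BM}.

For the lower bound in~(ii), we use the following $2$-\NEXP-complete
problem (see \cite[Section~6.1]{BGG}). Given a domino system, a
domino~$d_0$, and a number $\ell$ in unary, decide whether the torus of
side $2^{2^\ell}$ has a tiling with $d_0$ at the origin. Let $w$ be the
word that lists all $\ell$-bit numbers in order, each followed by~$\#$,
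and then ends with~$\$$. The words that are not prefixes of $w$ are
recognised by a nondeterministic automaton of size polynomial in~$\ell$,
which guesses an error in the format or in an increment. We take this
automaton to be complete, with a single accepting state that is a sink.

The game alternates between \emph{blank} states, which all look alike, and
\emph{signal} states, where each player privately observes two bits. At a
blank state, each player chooses a letter and a domino. Different letters
lead to~$\ominus$, and the letter $\$$ always leads to a sink. At the
start, Nature secretly enters one of two branches.

In the \emph{tiling} branch, the bits sent after the letters $\#$ spell a
point of the torus for each player, least significant bits first. All
other bits are~$0$. Nature secretly decides whether the two points are
equal, both the origin, horizontal neighbours, or vertical neighbours.
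This needs only constantly many states. On~$\$$, the play goes to $\oplus$
if the two dominoes satisfy the corresponding constraint, and to $\ominus$
otherwise.

In the \emph{checking} branch, Nature sends arbitrary bits and runs the
automaton on the letters. From a signal state at which the run has
accepted, Nature may move to $\ominus$ or to any blank state of the game.
On~$\$$, the play goes to $\ominus$ if the run accepts, and to $\oplus$
otherwise.

Every world outside the sinks is realised in the checking branch. To
avoid~$\ominus$, the players must therefore spell~$w$. They then win
precisely if they choose their final dominoes according to one correct
tiling. It remains to check the hypothesis. A play that reaches no sink
eventually deviates from~$w$, and the sequence of letters is common
knowledge. In every later blank round, all worlds of the component have
the same estimate, namely the set of all blank states. So the game allows
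for recurring $\CKE_\infty$.
\end{proof}

\section{Undecidability beyond tame models}

We now show that Theorem~\ref{thm:decidable} cannot be extended to any
larger epistemic condition.

\begin{theorem}\label{thm:undecidable}
Let $\Phi$ be an epistemic condition that contains a model which is not
tame. Then synthesis is undecidable for games that allow for
recurring~$\Phi$, even with co-B\"uchi winning conditions.
\end{theorem}

The three candidates from the introduction admit, respectively, the
following two-player models, none of which is tame:
\begin{itemize}
\item three worlds $x\sim^1y\sim^2z$ with labels $\{u\},\{v\},\{u\}$;
\item three worlds with distinct singleton labels that share only the view
  of Player~1;
\item the four worlds $(a,b)\in\{0,1\}^2$ with labels $\{a+b \bmod 2\}$.
\end{itemize}

The proof has three parts. We first extract from the given model a way of
representing a distance. Then we show that an arithmetic problem reduces
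to maintaining a distance. Finally, we put the two together in a game.

\subsection{Representing a distance}

Fix a model $Q\in\Phi$ that is not tame; then $n\ge2$. Let
$q_0\sim^{i_1}\dots\sim^{i_r}q_r$ be a shortest chain without a dominant
doubt, and let $d_1,\dots,d_r$ be its doubts. Then $r\ge2$, and the
following holds.
\begin{itemize}
\item[($*$)] The doubt $d_1$ is not dominated by any of $d_2,\dots,d_r$,
  nor by a trivial doubt on the label of any of $q_1,\dots,q_r$. Likewise,
  $d_r$ is not dominated by any of $d_1,\dots,d_{r-1}$, nor by a trivial
  doubt on the label of any of $q_0,\dots,q_{r-1}$.
\end{itemize}
Indeed, the subchain from $q_1$ to $q_r$ has a dominant doubt, which also
dominates the trivial doubts on its labels. If it dominated~$d_1$, it
would be dominant for the whole chain. The second claim is symmetric.
Property~($*$) is preserved if we repeat an inner world of the chain, by a
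step of any player. We may thus assume that consecutive steps belong to
different players, and we name the players so that $i_1=1$ and $i_2=2$.

A \emph{marked graph} is a finite bipartite graph with sides $1$ and~$2$,
in which some vertices on side~$1$ are \emph{sources} and some vertices on
side~$2$ are \emph{targets}. A \emph{crossing} is a walk from a source to
a target. For odd~$\ell$, let $P_\ell$ be the path $p_0\dots p_\ell$ with
source~$p_0$ and target~$p_\ell$.

To a marked graph $F$ without isolated vertices we associate a
model~$\mo F$ as follows.
\begin{itemize}
\item Each edge is a world with label~$\lambda(q_1)$. Its views for
  Players $1$ and $2$ are its endpoints.
\item Each source carries a \emph{tail} consisting of one world with
  label~$\lambda(q_0)$, whose view for Player~1 is that source.
\item Each target carries a \emph{tail} of worlds $z_2,\dots,z_r$, labelled
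  like $q_2,\dots,q_r$. The view of Player~2 in $z_2$ is that target, and
  $z_{j-1}$ shares with $z_j$ the view of Player~$i_j$.
\end{itemize}
All other views are fresh. Sending each world to the corresponding $q_j$
gives an exact homomorphism $\mo F\to Q$.

A crossing of length $\ell$ in a marked graph $T$ induces a homomorphism
$\mo{P_\ell}\to\mo T$ that sends edges to edges and tails to tails. There
is the following converse.

\begin{lemma}\label{lem:crossing}
Every homomorphism $h:\mo{P_\ell}\to\mo T$ maps some subpath of $P_\ell$,
edge by edge, onto a crossing of~$T$.
\end{lemma}

\begin{proof}
The doubt $d_1$ arises between two worlds that share the view~$p_0$. The
doubt between their images dominates~$d_1$. By~($*$), one of the images
must be a source tail. Hence $h(p_0)$ is a source.

Let $z_2,\dots,z_r$ be the target tail of $\mo{P_\ell}$, and let $\eta_j$
be the view of Player~$i_j$ in~$z_j$. Thus $\eta_2=p_\ell$. By the same
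argument for~$d_r$, there is a target tail $z'_2,\dots,z'_r$ in $\mo T$
such that $h(\eta_r)$ is a view of~$z'_r$. Suppose that $j\ge3$ and that
$h(\eta_j)$ is a view of one of $z'_j,\dots,z'_r$. Since $h(z_{j-1})$
contains this view, it is one of $z'_{j-1},\dots,z'_r$, and
$h(\eta_{j-1})$ is one of its views. By downward induction, $h(p_\ell)$ is
a view in a target tail.

In the sequence $h(p_0),\dots,h(p_\ell)$, take the first view that belongs
to a target tail, and the last view before it that belongs to a source
tail. The worlds traversed between them belong to no tail, so they are
edges of~$T$. A tail meets the edges only in its source or target. Hence
these worlds form a crossing.
\end{proof}

\subsection{Computing with distances}

A \emph{lifting} consists of marked graphs $T$ and $F$ without isolated
vertices and a graph homomorphism from $F$ to $T$ that preserves sides,
but not necessarily marks. We say that a vertex or edge of $F$ lies
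\emph{above} its image. For a crossing $\omega=\omega_0\dots\omega_\ell$
of~$T$, let $F_\omega$ be the graph on the pairs $(j,f)$ with $f$
above~$\omega_j$, in which $(j-1,f)$ and $(j,f')$ are adjacent if $f$ and
$f'$ are. It inherits its marks from~$F$. We write $|\omega|$ for the
length of $\omega$, and $\delta(\omega)$ for the length of a shortest
crossing of~$F_\omega$.

We reduce from the following problem.

\begin{theorem}[Conway~\cite{Conway}]
Consider positive rationals $a_1,\dots,a_\mu$ such that the function given
by $\psi(N):=a_jN$ for $N\equiv j\pmod\mu$ maps positive integers to
positive integers. It is undecidable, given these numbers and $N_0\ge1$,
whether the orbit $N_0,\psi(N_0),\psi^2(N_0),\dots$ contains~$1$.
\end{theorem}

\begin{prop}\label{prop:lifting}
From an instance of this problem, we can construct a lifting in which
$\delta$ is always finite, and which is the disjoint union of a
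\emph{pump} part and a \emph{test} part with the following properties.
\begin{enumerate}[(i)]
\item For each odd $\ell\ge3$, the pump part has a crossing $\omega$ of
  length~$\ell$ with $\delta(\omega)\ge\ell+2$.
\item Every crossing $\omega$ of the test part satisfies $|\omega|\ge3$
  and $\delta(\omega)\le|\omega|$. There is one with
  $\delta(\omega)=|\omega|$ if, and only if, the orbit contains~$1$.
\end{enumerate}
\end{prop}

\begin{proof}
For the pump part, let $T$ be~$P_3$. Let $F$ be a path $f_0\dots f_5$ from
a source to a target, with its vertices above $p_0,p_1,p_0,p_1,p_2,p_3$,
in this order. For any crossing~$\omega$, the path $(0,f_0)(1,f_1)(0,f_2)$,
followed by the copy of $\omega$ in $f_2,\dots,f_5$, is a crossing
of~$F_\omega$. For $\omega=p_0(p_1p_2)^jp_3$, every crossing of $F_\omega$
needs two steps to reach $(0,f_2)$ and then $|\omega|$ further steps. This
proves~(i).

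\medskip\noindent\emph{A graph with two counters.}
Let $D$ be the directed graph with the following arcs, weighted by pairs
of integers, for $j=1,\dots,\mu$:
\begin{gather*}
 \vin\xrightarrow{(N_0,0)}u,\qquad
 u\xrightarrow{(-1,0)}\vout,\qquad
 u\xrightarrow{(-j,\;a_jj)}u_j,\qquad
 u_j\xrightarrow{(-\mu,\;a_j\mu)}u_j,\\
 u_j\xrightarrow{(0,0)}u'\xrightarrow{(0,0)}u''\xrightarrow{(0,0)}u,
 \qquad u''\xrightarrow{(1,-1)}u''.
\end{gather*}
Put $C_1:=\{\vin,u',\vout\}$ and $C_2:=\{\vin,u\}$. A directed walk from
$\vin$ to $\vout$ is \emph{balanced} if, for $c=1,2$, the accumulated
$c$-th weight is zero at every visit to~$C_c$. Suppose such a walk is at
$u$ with totals $(N,0)$. It can leave for $\vout$ only if $N=1$. It can
reach $u'$ only with totals $(0,\psi(N))$, and then return to $u$ only
with totals $(\psi(N),0)$; such a round trip is always possible. Hence a
balanced walk exists if, and only if, the orbit contains~$1$.

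Subdivide the arc into $\vout$ into five arcs and every other arc into
four, putting the weight on the first piece. Now $D$ has no loops, and no
parallel or opposite arcs. It is bipartite, with $\vin$ on side~1 and
$\vout$ on side~2. Fix an odd number $\rho$ with $\rho\ge2|w|+3$ for all
weights~$w$.

\medskip\noindent\emph{Detecting imbalance by shortcuts.}
We define a graph $F_D$ above the undirected version of~$D$. Above each
vertex $z$, there are vertices $z^0$ and $z^{c,\sigma}$, for $c\in\{1,2\}$
and $\sigma=\pm1$. We identify $z^{c,\sigma}$ with $z^0$ if $z\in C_c$.
For $z\ne\vin$, there is one more vertex~$z^-$. Above each arc $y\to z$ of
weight $(w_1,w_2)$ we place five paths, whose vertices lie alternately
above $y$ and~$z$:
\begin{itemize}
\item a \emph{main} path of length $\rho$ from $y^0$ to $z^0$, whose
  second vertex is~$z^-$;
\item for all $c$ and $\sigma$, a \emph{side} path of length
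  $\rho+2\sigma w_c$ from $y^{c,\sigma}$ to~$z^{c,\sigma}$.
\end{itemize}
All other inner vertices are fresh. The source of $F_D$ is $\vin^0$ and
its target is $\vout^0$.

We claim that every undirected walk $\omega$ from $\vin$ to $\vout$
satisfies $\delta(\omega)\le\rho|\omega|$, with equality precisely if it
is directed and balanced. The inequality follows by taking main paths. If
$\omega$ is not directed, then, since its first step goes forward, it
contains consecutive steps $y\to z\leftarrow y'$. Above these, the
shortcut $y^0z^-y'^0$ has length $2<2\rho$.

Suppose that $\omega$ is directed, and let $W_c(j)$ be its accumulated
$c$-th weight after $j$ steps. If $\omega_j\in C_c$ and $W_c(j)\neq0$,
choose $\sigma$ with $\sigma W_c(j)<0$. Following the side paths
$(c,\sigma)$ up to position~$j$, and main paths afterwards, gives a
crossing of length $\rho|\omega|+2\sigma W_c(j)<\rho|\omega|$.

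Finally, let $\omega$ be directed and balanced. Apart from isolated
vertices, $(F_D)_\omega$ consists of five paths for each step. These paths
have no inner vertices in common, because $D$ has no opposite arcs. Give
$(j,z^0)$ the height $\rho j$, and $(j,z^{c,\sigma})$ the height
$\rho j+2\sigma W_c(j)$. By balance, this respects the identifications.
The heights extend to the inner vertices so that they change by one along
every edge. The only source has height~$0$ and the only target has height
$\rho|\omega|$. This proves the claim.

\medskip\noindent\emph{Dividing by $\rho$.}
For the test part, let $T$ consist of $\rho$ copies of $D$ in a row.
Consecutive copies are glued alternately at their vertices $\vout$ and at
their vertices~$\vin$. The source is $\vin$ in the first copy and the
target is $\vout$ in the last. Let $F$ be the disjoint union of $\rho$
copies of~$F_D$, one above each copy of~$D$, each with its own source and
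target.

A crossing $\omega$ of $T$ contains $\rho$ non-overlapping subwalks, each
of which stays in one copy of $D$ and joins its vertices $\vin$
and~$\vout$. The shortest one, $\omega'$, satisfies
$\rho|\omega'|\le|\omega|$. Applying the claim to $\omega'$, reversed if
necessary, gives $\delta(\omega)\le|\omega|$. Equality is possible only if
there is a balanced walk. Conversely, given a balanced walk of
length~$\ell$, traverse it forwards and backwards through the copies. This
yields a crossing $\omega$ with $\delta(\omega)=\rho\ell=|\omega|$.
\end{proof}

The use of two competing routes to test an equality is borrowed from
undecidability proofs for min-plus automata~\cite{ABK}. Those results do
not apply directly, because walks and shortcuts here may run backwards.

\subsection{The game}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Let $(T,F)$ be the lifting of Proposition~\ref{prop:lifting}. Apply
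Lemma~\ref{lem:saturation} separately to the pump part and the test part
of~$\mo F$. Let $S$ be the disjoint union of the two resulting models,
with the map $\kappa:S\to Q$. We say that a world of $\mo F$ lies above an
edge $e$ of $T$ if it is an edge above~$e$, or belongs to a tail attached
at an endpoint of such an edge.

The game has an initial state, the two sinks, and two further kinds of
states. The \emph{cut} states are those appearing in the labels of~$Q$.
They all yield one observation that is not used elsewhere. The
\emph{relay} states are the pairs $(y,v)$, where $y$ is a world of $S$ or
of a separate copy of $\mo{P_3}$, and $v\in\lambda(y)$. At $(y,v)$,
Player~$i$ observes~$y^i$, and the play moves on to~$v$. We say that
Nature \emph{presents}~$y$ if it moves to any one of the states $(y,v)$.
Initially, Nature presents a world of~$\mo{P_3}$.

The actions of a player are his views in $\mo T$ and one extra
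action~$\bot$. They matter only at cut states. A profile $a$ is
\emph{legal} at~$v$ if it is a world of $\mo T$ whose label contains~$v$.
\begin{itemize}
\item If $a$ is legal, Nature may move to~$\oplus$. If moreover $a$ is an
  edge of~$T$, Nature may instead present any world above~$a$.
\item If $a$ is not legal, Nature may move to $\ominus$ or present any
  world of~$S$.
\end{itemize}
The players win if $\ominus$ and the relay states of the pump part are
visited only finitely often. This condition is observable.

\medskip\noindent\emph{The game allows for recurring $\Phi$.}
At a sink, the state is common knowledge. So consider a history $\pi$ that
ends at a cut state, after at least one earlier cut state. Map each world
$x$ of $M(\pi)$ to $\kappa(y)$, where $y$ is the world that was last
presented in~$x$. This map preserves labels and all relations~$\sim^I$. To
see that it is a bisimulation, let $q\sim^I\kappa(y)$. If $I$ contains all
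players, then $q=\kappa(y)$. Otherwise, pick $y'\sim^Iy$ in $S$ with
$\kappa(y')=q$. In a history with world~$x$, let some player outside $I$
choose $\bot$ at the preceding cut state, and let Nature present~$y'$. The
resulting world is $\sim^I$-related to $x$ and is mapped to~$q$. As $Q$ is
connected, the map is also onto. Hence $M(\pi)$ is bisimilar to~$Q$ and
belongs to~$\Phi$.

\medskip\noindent\emph{Strategies as homomorphisms.}
For a profile~$s$, let $K_t\subseteq H_{2t}$ be the model of worlds that
follow $s$ and are at cut states. Then $K_1$ is isomorphic to~$\mo{P_3}$.
The profile avoids $\ominus$ precisely if $x\mapsto s(x)$ is a
homomorphism $K_t\to\mo T$ for every~$t$. In this case, $K_{t+1}$ consists
of the pairs $(x,y)$ where $x\in K_t$, the profile $s(x)$ is an edge
of~$T$, and $y$ lies above~$s(x)$. Such a pair has views $(x^i,y^i)$ and
label~$\lambda(y)$.

\medskip\noindent\emph{If the orbit contains $1$, the players win.}
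Suppose we have a homomorphism $h:K_t\to\mo{P_\ell}$, a crossing $\omega$
of $T$ of length~$\ell$, and an odd number $\ell'\le\delta(\omega)$. Let
the players act according to the composition of $h$ with the homomorphism
$\mo{P_\ell}\to\mo T$ induced by~$\omega$. We show that $K_{t+1}$ then has
a homomorphism to $\mo{P_{\ell'}}$.

Send a vertex of $F_\omega$ at distance $j\le\ell'$ from the set of
sources to~$p_j$. Send every other vertex to $p_{\ell'-1}$ or $p_{\ell'}$,
according to its side. This is a graph homomorphism that maps sources to
$p_0$ and targets to~$p_{\ell'}$. Now consider a world $(x,y)$
of~$K_{t+1}$. If $y$ is an edge, then $h(x)$ and $y$ determine an edge
of~$F_\omega$, and we send $(x,y)$ to the image of that edge. If $y$
belongs to a tail, we send $(x,y)$ to the corresponding world in the
source or target tail of $\mo{P_{\ell'}}$. This map preserves labels. It
also preserves shared views: between edges, because $h$ does; between an
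edge and a tail, because marks are preserved; and within tails, by
construction.

Let $\omega^*$ be a test crossing with $\delta(\omega^*)=|\omega^*|$.
Starting from $\ell=3$, the players use pump crossings to increase $\ell$
in steps of two, until $\ell=|\omega^*|$. From then on, they always
use~$\omega^*$. This profile is winning.

\medskip\noindent\emph{If the players win, the orbit contains $1$.}
Let $s$ be winning. We construct homomorphisms
$h_t:\mo{P_{\ell_t}}\to K_t$, starting with an isomorphism for $\ell_1=3$.
By Lemma~\ref{lem:crossing}, the homomorphism $s\circ h_t$ maps a subpath
of $P_{\ell_t}$ onto a crossing $\omega_t$ of~$T$, so
$|\omega_t|\le\ell_t$. Let $x_1,x_2,\dots$ be the images under $h_t$ of
the edges of this subpath.

Put $\ell_{t+1}:=\delta(\omega_t)$ and take a crossing of $F_{\omega_t}$
of this length. Send each of its edges, joining $(j-1,f)$ and $(j,f')$,
say, to the world $(x_j,ff')$ of~$K_{t+1}$. If the first edge is sent to a
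pair with first entry~$x$, send the source tail to $(x,y)$, where $y$ is
the tail at the source of $F$ from which the crossing starts. Treat the
target tail in the same way, using the last edge. This defines~$h_{t+1}$.

Every world in the image of $h_{t+1}$ extends one in the image of~$h_t$.
By Lemma~\ref{lem:koenig}, some play passes through all these images. It
follows~$s$, and it visits a relay state of the pump part whenever
$\omega_t$ is a pump crossing. As $s$ is winning, all but finitely many
$\omega_t$ are test crossings. For these,
$\ell_{t+1}=\delta(\omega_t)\le|\omega_t|\le\ell_t$. Positive integers
cannot decrease forever, so $\delta(\omega_t)=|\omega_t|$ for some test
crossing. By Proposition~\ref{prop:lifting}, the orbit contains~$1$.
\end{proof}

\section{The cost of a single doubt}

It remains to consider the conditions between common knowledge of the
estimate and tameness. Here, the procedure of Theorem~\ref{thm:decidable}
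terminates, but we have given no bound on its running time. For hereditary
conditions, no such bound exists.

\begin{theorem}\label{thm:nobound}
Let $\Phi$ be a hereditary epistemic condition that consists of tame
models and is not contained in $\CKE_\infty$. Then it is undecidable
whether a game allows for recurring~$\Phi$. Moreover, synthesis for such
games cannot be solved within any computable time bound, even for safety
conditions.
\end{theorem}

\begin{proof}
Some model $Q\in\Phi$ has a nontrivial doubt, say $(X,1,Y)$ with
$Y\not\subseteq X$; in particular, $n\ge2$. Call a connected model
\emph{simple} if, after renaming states, its labels are among $X$ and $Y$,
and only Player~1 has nontrivial doubts. Such a model has an exact
homomorphism to a renamed copy of~$Q$. By Lemma~\ref{lem:saturation} and
heredity, it belongs to~$\Phi$.

Fix a deterministic Turing machine. For each input, we construct in
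polynomial time a safety game that allows for recurring $\Phi$ precisely
if the machine halts, and that the players win precisely if it does not
reject. The first statement follows by taking a universal machine. For the
second, a computable time bound for synthesis would give one computable
time bound for all decidable languages, contrary to the time hierarchy
theorem.

\medskip\noindent\emph{Rules.}
Write configurations as words of length at least four, with end markers,
in which each letter records its position modulo~$4$. We assume that the
head never enters the first two cells, and that a blank cell is added when
the head is next to the right marker. A halting configuration is its own
successor. For a configuration of length~$\ell$, assign cell $j$ of the
successor to the old cell $\min(j,\ell)$. The new letters $c,c'$ in cells
$j$ and $j+1$ are determined by the \emph{window} of old cells
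$j-1,\dots,j+2$, shifted inwards at the ends of the word. A \emph{rule}
records the four letters of such a window, the letters $c,c'$, and the
places in the window to which they are assigned. We discard the rules
whose window contains a halting state.

We view words as labelled paths. Applying the rules to a disjoint union of
words yields, for each occurrence of the window of a rule, an edge between
$(u,c)$ and $(u',c')$, where $u,u'$ are the assigned cells. A non-halting
configuration thus yields its successor, and a word with at most two
letters yields nothing. In a halting configuration, the edges at the head
disappear. Each further application also removes the edges next to missing
ones, so eventually no edges remain.

\medskip\noindent\emph{Labels.}
The letters serve as new states. Pick $y\in Y\setminus X$. We define
labels $L_c$ and $L_{cc'}$ by replacing elements of $X$ and~$Y$.
\begin{itemize}
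\item If there is $x\in X\setminus Y$, let $L_c:=X[x\mapsto c]$ for
  letters at even positions, $L_c:=Y[y\mapsto c]$ for letters at odd
  positions, and $L_{cc'}:=L_c$.
\item If $X\subseteq Y$, pick $x\in X$, and let $L_c:=X[x\mapsto c]$ and
  $L_{cc'}:=Y[x\mapsto c,\,y\mapsto c']$.
\end{itemize}
For consecutive letters $c,c'$, any two neighbours in the sequence
$L_c,L_{cc'},L_{c'}$ are equal or form a renamed copy of $\{X,Y\}$.

Next, we build a graph $\Gamma$ in which each vertex $z$ has a letter
$\old(z)$ and a label~$L(z)$. For each rule, there is a path between the
\emph{hubs} $(b,c)$ and $(b',c')$, where $b,b'$ are the letters of the
assigned cells. Hubs are shared between rules, and inner vertices are
fresh. Along the path, the letters $\old(z)$ trace a walk between adjacent
cells of the window, from one assigned cell to the other. The vertices of
the path are split into three consecutive segments, each of which visits
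both ends of the window. On these segments, $L(z)$ is $L_c$, $L_{cc'}$,
and $L_{c'}$, respectively.

\medskip\noindent\emph{The game graph.}
For the moment, there are no actions. The cut states are the elements of
the labels, and they all look alike. Those that are not letters lead
to~$\oplus$. At a letter~$b$, Nature chooses a vertex $z$ with
$\old(z)=b$, an edge $e$ at~$z$, and a state $v\in L(z)$. The play moves
to a relay state $(e,z,v)$ and then to~$v$. At the relay state, Player~1
observes~$e$, Player~2 observes~$z$, and all others observe both. The
initial move is of the same kind, but uses an arbitrary vertex of a
separate path with labels $L_{c_1},L_{c_1c_2},L_{c_2},\dots,L_{c_\ell}$,
where $c_1\dots c_\ell$ is the initial configuration.

To the model of the worlds at cut states in a given round, we associate a
graph~$P$. Its vertices with letter~$c$ are the components of the submodel
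of worlds whose label contains~$c$. Two vertices with different letters
are adjacent if they contain $\sim^1$-related worlds. At the first cut,
$P$ is the initial configuration.

Let $P\times\Gamma$ be the graph on the pairs $(u,z)$ such that $u$ has
letter $\old(z)$, with adjacency required in both coordinates. The worlds
at the next cut are the triples $(w,e,z)$, where $w$ is a current world
with $\old(z)\in\lambda(w)$ and $e$ is an edge at~$z$. For fixed $z$, the
triples with $w$ in a given vertex $u$ of letter $\old(z)$ form a
connected set with label~$L(z)$. Two different sets of this kind can share
only views of Player~1, and they do so precisely if they are adjacent in
$P\times\Gamma$. Thus the next model arises from $P\times\Gamma$ by
replacing each vertex with a connected set of equally labelled worlds.

Suppose that $P$ is a disjoint union of words. Since letters record their
positions, a lift of part of a rule path to $P\times\Gamma$ is determined
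by any one of its vertices. If the lift contains a whole segment, then the
window occurs in~$P$, and the lift extends to the whole path. Complete
lifts therefore correspond to applications of rules. An incomplete lift
that contains a hub stays within one segment, so it has the label of that
hub throughout. Any other maximal incomplete lift is a component by itself
and meets at most two consecutive segments.

Consequently, the next graph $P$ consists of the result of applying the
rules, together with words of at most two letters. Its words correspond to
the components of the model. Every component without a complete lift is
simple.

If the machine halts, then eventually there are no complete lifts. From
then on, all components at cut states are simple, so the game allows for
recurring~$\Phi$. If it does not halt, then by Lemma~\ref{lem:koenig} some
play stays forever in the components that represent the configurations.
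These have at least three maximal labels, at cut states as well as at
relay states. A connected tame model has at most two, by
Lemma~\ref{lem:retract}. So the game does not allow for recurring~$\Phi$.

\medskip\noindent\emph{Actions.}
Finally, let every player announce a bit in each round. At a cut state, we
give Nature an additional move to $\ominus$ in three cases: the bits
differ; they are $1$ and the state is the left marker; or they are $0$ and
the state is a letter with the rejecting machine state. All previous moves
remain available. So, outside the sinks, each component is merely replaced
by its product with the set of action sequences, which is bisimilar to it.

To avoid~$\ominus$, the players must announce one bit throughout each
component. They can do so safely unless some word in some graph $P$
contains both the left marker and the rejecting state. The words of at
most two letters do not, because the head is never next to the left
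marker. Hence the players win if, and only if, the machine does not
reject.
\end{proof}

\section{Conclusion}

For an epistemic condition~$\Phi$, recurrence of $\Phi$ makes synthesis
decidable if, and only if, all models in $\Phi$ are tame. If $\Phi$ is
hereditary, it yields a computable time bound if, and only if, it implies
common knowledge of the estimate. In that case the problem is in
$2$-\NEXP, and it is in \NEXP{} if the estimates have bounded size.

Like the decidability theorem of~\cite{BM}, our positive result ultimately
relies on the principle of~\cite{BKP11} that a game can be solved if only
finitely many models arise up to homomorphic equivalence.
Theorem~\ref{thm:undecidable} shows that, for epistemic conditions, this
principle accounts for all decidable cases. Chains of indistinguishable
histories have been used before to carry computations, in consensus
games~\cite{BvdB15} and in the recent characterisation by Bollig et
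al.~\cite{Bollig26} of the message adversaries for which two-process
synthesis is decidable. The latter stores counters along such chains, in a
model with full-information messages and with specifications that need not
be observable. Our reduction is subject to a different constraint: the
players' knowledge must return to one prescribed bisimulation type in
every second round.

The classification has three limits. First, it concerns commonly known
conditions on knowledge of the current state. Hierarchical
information~\cite{BMB18} refers to knowledge of the whole history, so it
is not a condition of this kind and is not subsumed by our results.
Second, we rely on observable colours, whereas for $\CKE_1$ and parity
conditions this assumption can be dropped~\cite{BM}. The retractions
of~\cite{BMR16} offer a possible approach to hidden objectives. Third,
Theorem~\ref{thm:undecidable} uses a co-B\"uchi condition to end the
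pumping phase. We have not determined the boundary for games with only
safety or only reachability conditions.

\end{document}
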